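\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{definition}[theorem]{\bf Definition}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill $\square$ \bigskip}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dir}{dir}

\begin{document}

\title{The distance cube polynomial beyond daisy cubes and partial cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klav\v zar and Mollard proved that the distance cube polynomial and the cube polynomial of a daisy cube $G$ with center $u$ satisfy $D_{G,u}(x,y)=C_G(x+y-1)$. Zheng, Xie, and Xu proved the converse for partial cubes. Both directions are strengthened here. The identity is extended to a formula for $D_{G,u}$ at an arbitrary vertex, which holds for a partial cube if and only if it is lopsided. The converse is extended to all connected graphs that satisfy two conditions on induced $4$-cycles, in particular to all $K_{2,3}$-free bipartite graphs, and neither condition can be omitted. It is also shown that $D_{G,v}(x,-x)=1$ for every vertex $v$ of a lopsided graph. This equality characterizes lopsided graphs among $Q_3$-free partial cubes and among tope graphs of complexes of oriented matroids. Together with the first identity it characterizes daisy cubes among all connected bipartite graphs.
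\end{abstract}

\noindent
{\bf AMS Subj.\ Class.\ (2020)}: 05C31, 05C75, 05C12

\section{Introduction}
\label{sec:intro}

This paper is about the range of validity of two identities for daisy cubes. These graphs, among which are Fibonacci cubes and Lucas cubes, were introduced by Klav\v zar and Mollard~\cite{klavzar-2019} along with the distance cube polynomial $D_{G,u}$, a refinement of the cube polynomial $C_G$ from~\cite{bresar-2003}. The main theorem of~\cite{klavzar-2019} states that a daisy cube $G$ with center $u$ satisfies
\begin{equation}
\label{eq:main}
D_{G,u}(x,y)=C_G(x+y-1)\,,
\end{equation}
and a second theorem gives the tree-like equality
\begin{equation}
\label{eq:tree}
D_{G,v}(x,-x)=1\quad \mbox{for every } v\in V(G)\,.
\end{equation}

The closest later work is due to Zheng, Xie, and Xu. In~\cite{zheng-2026a} they proved that a partial cube satisfying~\eqref{eq:main}, or just its consequence $C_G(x)=W_{G,u}(x+1)$, is a daisy cube. They also observed that the two sides of~\eqref{eq:main} need not be comparable coefficientwise. In~\cite{zheng-2026b} they showed that every lopsided graph has the cube polynomial of some daisy cube. For a characterization of daisy cubes by expansions see~\cite{taranenko-2020}, and for an analogue of~\eqref{eq:main} in Fibonacci-run and Lucas-run graphs see~\cite{mollard-2024}. These results leave open what replaces~\eqref{eq:main} at an arbitrary vertex of a lopsided graph, and whether~\eqref{eq:main} recognizes daisy cubes when no embedding into a hypercube is assumed.

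The paper is arranged in the following way. Notation is fixed below, and Section~\ref{sec:basic} collects what we need on lopsided graphs, a class that contains all daisy cubes and all median graphs. In Section~\ref{sec:lopsided} we extend~\eqref{eq:main} to every vertex of every lopsided graph and show that no other partial cube satisfies the extended formula (Theorem~\ref{thm:formula}). In Section~\ref{sec:converse} we prove the converse of the theorem of Klav\v zar and Mollard under two conditions on $4$-cycles only (Theorem~\ref{thm:converse}). The embedding into a hypercube, a hypothesis in~\cite{zheng-2026a}, thereby becomes part of the conclusion. Three examples show that the result is sharp. In the last section we extend~\eqref{eq:tree} to lopsided graphs, and deduce that a connected bipartite graph satisfies~\eqref{eq:main} and~\eqref{eq:tree} if and only if it is a daisy cube. We also show that~\eqref{eq:tree} forces lopsidedness in two large classes of partial cubes; whether it does so in all partial cubes is not decided here.

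Graphs are finite and simple. A {\em $k$-cube} of a connected graph $G$ is an induced subgraph isomorphic to the hypercube $Q_k$, and a {\em square} is a $2$-cube. The distance $d(u,H)$ from a vertex $u$ to a subgraph $H$ is the least distance from $u$ to a vertex of $H$. Let $c_k$ be the number of $k$-cubes of $G$ and, once $u$ is fixed, let $c_{k,d}$ be the number of those at distance $d$ from $u$. Then
$$C_G(x)=\sum_{k\ge 0}c_kx^k,\qquad D_{G,u}(x,y)=\sum_{k,d\ge 0}c_{k,d}x^ky^d,\qquad W_{G,u}(y)=\sum_{d\ge 0}c_{0,d}y^d\,.$$
Thus $C_G(x)=D_{G,u}(x,1)$. We put $\chi(G)=C_G(-1)$.

The vertex set of $Q_n$ is $\{0,1\}^n$. When convenient, a vertex is identified with its support, a subset of $[n]=\{1,\ldots,n\}$. A {\em daisy cube} is the subgraph of $Q_n$ induced by a nonempty family that is closed under taking subsets. We say that $G$ is a {\em daisy cube with center $u$} if some isomorphism from $G$ onto a daisy cube maps $u$ to $0^n$. A {\em partial cube} is an isometric subgraph of some $Q_n$, and we always regard it as embedded in this way. Daisy cubes are partial cubes~\cite{klavzar-2019}.

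For $u\in\{0,1\}^n$ and $T\subseteq[n]$, the {\em face} $F(u,T)$ is the subgraph of $Q_n$ induced by the vertices that agree with $u$ outside $T$. Its set of {\em directions} is $\dir F(u,T)=T$, its dimension is $|T|$, and its {\em antipodal map} changes all coordinates in $T$. It is well known that the cubes of $Q_n$ are precisely its faces. Hence the cubes of a partial cube are the faces contained in it.

\section{Examples and basic properties of lopsided graphs}
\label{sec:basic}

For a nonempty induced subgraph $G$ of $Q_n$ set
$$\cS(G)=\{\dir H:\ H \mbox{ is a cube of } G\}\,.$$
We call $G$ {\em lopsided} if $|V(G)|=|\cS(G)|$. By~\cite{bandelt-2006}, the vertex sets of these graphs are exactly the lopsided sets of Lawrence~\cite{lawrence-1983}, also known as ample sets. The following graphs are lopsided.
\begin{itemize}
\item Daisy cubes, for which $\cS(G)$ is the family of supports of the vertices.
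\item Median graphs, in particular trees, and graphs of convex geometries~\cite{bandelt-2006}.
\item The graph induced by the sign vectors of the orthants that meet a nonempty open convex subset of $\mathbb{R}^n$~\cite{lawrence-1983}.
\end{itemize}

An {\em antipodal subgraph} of $G$ is a nonempty subgraph $G\cap F$, where $F$ is a face of $Q_n$, that is invariant under the antipodal map of $F$. We will use the following known facts, the first three of which are also surveyed in~\cite{bandelt-2026}.

\begin{theorem}
\label{thm:known}
Let $G$ be a nonempty induced subgraph of $Q_n$.
\begin{itemize}
\item[(a)] {\rm \cite{lawrence-1983, bandelt-2006}} If $G$ is lopsided, then it is isometric in $Q_n$.
\item[(b)] {\rm \cite{wiedemann-1986, bandelt-2006}} $G$ is lopsided if and only if $\chi(G\cap F)=1$ for every face $F$ that meets $G$. In particular, if $G$ is lopsided, then so is each of these graphs $G\cap F$.
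\item[(c)] {\rm \cite{lawrence-1983}} $G$ is lopsided if and only if every antipodal subgraph $G\cap F$ equals $F$.
\item[(d)] {\rm \cite{zheng-2026b}} If $G$ is lopsided, then $C_G(x)=\sum_{S\in\cS(G)}(x+1)^{|S|}$.
\end{itemize}
\end{theorem}

The link with the distance cube polynomial is that the latter is an average of cube polynomials.

\begin{lemma}
\label{lem:average}
If $G\subseteq Q_n$ is a partial cube and $u\in V(G)$, then
$$D_{G,u}(zy,y)=\sum_{T\subseteq[n]}y^{|T|}(1-y)^{n-|T|}\,C_{G\cap F(u,T)}(z)\,.$$
\end{lemma}

\proof
For a cube $H$ of $G$ let $T_H$ be the set of coordinates in which some vertex of $H$ differs from $u$. Then $|T_H|=\dim H+d(u,H)$, and $H\subseteq F(u,T)$ if and only if $T_H\subseteq T$. So $H$ contributes
$$z^{\dim H}\sum_{T\supseteq T_H}y^{|T|}(1-y)^{n-|T|}=z^{\dim H}y^{|T_H|}=(zy)^{\dim H}y^{d(u,H)}$$
to the right-hand side, which is also its contribution to the left-hand side.
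\qed

\section{Distance cube polynomial of lopsided graphs}
\label{sec:lopsided}

By Theorem~\ref{thm:known}(d), the right-hand side of~\eqref{eq:main} for a lopsided graph is the sum of the terms $(x+y)^{|S|}$ over $S\in\cS(G)$. We will see that $D_{G,u}$ is obtained by multiplying each term by a probability that does not depend on $x$.

\begin{definition}
Let $G\subseteq Q_n$ be a partial cube, $u\in V(G)$, and $S\in\cS(G)$. Then
$$R_{S,u}(y)=\sum_{T}y^{|T|-|S|}(1-y)^{n-|T|}\,,$$
where $T$ runs over the sets with $S\subseteq T\subseteq[n]$ and $S\in\cS(G\cap F(u,T))$.
\end{definition}

The same sum taken over all $T\supseteq S$ equals $1$. For $0\le y\le 1$, enlarge $S$ to a set $T$ by adding each remaining coordinate independently with probability $y$. Then $R_{S,u}(y)$ is the probability that $F(u,T)$ contains a cube of $G$ with direction set $S$. Note that
\begin{equation}
\label{eq:R}
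R_{\emptyset,u}(y)=1\qquad\mbox{and}\qquad R_{S,u}(1)=1\,.
\end{equation}

\begin{theorem}
\label{thm:formula}
Let $G$ be a partial cube and let $u$ be any vertex of $G$. Then
$$D_{G,u}(x,y)=\sum_{S\in\cS(G)}R_{S,u}(y)\,(x+y)^{|S|}$$
holds if and only if $G$ is lopsided.
\end{theorem}

\proof
Let $G$ be lopsided. Each graph $G\cap F(u,T)$ contains $u$ and is therefore lopsided by Theorem~\ref{thm:known}(b). Lemma~\ref{lem:average} and Theorem~\ref{thm:known}(d) give
\begin{align*}
D_{G,u}(zy,y)&=\sum_{T\subseteq[n]}y^{|T|}(1-y)^{n-|T|}\sum_{S\in\cS(G\cap F(u,T))}(z+1)^{|S|}\\
&=\sum_{S\in\cS(G)}R_{S,u}(y)\,(zy+y)^{|S|}\,.
\end{align*}
Hence the two polynomials in the statement agree whenever $y\ne 0$, and so they are equal. Conversely, by~\eqref{eq:R} the formula at $x=0$, $y=1$ reads $|V(G)|=|\cS(G)|$.
\qed

If $G$ is a daisy cube and $u=0^n$, then $F(u,S)\subseteq G$ for each $S\in\cS(G)$. All the polynomials $R_{S,u}$ then equal $1$, and Theorem~\ref{thm:formula} reduces to~\eqref{eq:main}. For other lopsided graphs~\eqref{eq:main} turns into a pointwise inequality.

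\begin{corollary}
\label{cor:inequality}
If $G$ is lopsided, $u\in V(G)$, $0\le y<1$, and $x+y>0$, then
$$D_{G,u}(x,y)\le C_G(x+y-1)\,.$$
Equality at one such point $(x,y)$ holds if and only if $G$ is a daisy cube with center $u$.
\end{corollary}

\proof
The difference of the two sides is $\sum_S(1-R_{S,u}(y))(x+y)^{|S|}\ge 0$. Suppose that it vanishes. As $(1-y)^{n-|S|}>0$, the set $T=S$ must then occur in the definition of $R_{S,u}$, that is, $F(u,S)\subseteq G$ for all $S\in\cS(G)$. After an automorphism of $Q_n$ we may assume that $u=0^n$, so that $\cS(G)\subseteq V(G)$. These two families have the same size, and $\cS(G)$ is closed under taking subsets. Thus $G$ is a daisy cube with center $u$. The reverse implication is~\eqref{eq:main}.
\qed

For median graphs the factors are monomials. This yields an expansion of the kind that Mollard~\cite{mollard-2024} found for Fibonacci-run and Lucas-run graphs.

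\begin{corollary}
Let $u$ be a vertex of a median graph $G\subseteq Q_n$, and let $d_S$ be the least distance from $u$ to a cube of $G$ with direction set $S$. Then
$$D_{G,u}(x,y)=\sum_{S\in\cS(G)}y^{d_S}(x+y)^{|S|}\,.$$
\end{corollary}

\proof
Since $G$ is median and isometric in $Q_n$, its vertex set is closed under the coordinatewise majority of three vertices. Let $H$ and $H'$ be cubes with direction set $S$. The majorities of $u$, $v$, $v'$, where $v\in V(H)$ and $v'\in V(H')$ agree on $S$, form a cube $H''$ with direction set $S$. In the notation of the proof of Lemma~\ref{lem:average} we have $T_{H''}=T_H\cap T_{H'}$. So one of the sets $T_H$ with $\dir H=S$ is contained in all the others. It has $|S|+d_S$ elements, whence $R_{S,u}(y)=y^{d_S}$.
\qed

For a graph that is not median consider $Q_3^-=Q_3-111$ with $u=110$. Here $R_{S,u}=1$ for $S\subseteq\{1,2\}$, while $R_{\{3\},u}=2y-y^2$ and $R_{\{1,3\},u}=R_{\{2,3\},u}=y$. Therefore
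$$D_{Q_3^-,110}(x,y)=1+(2+2y-y^2)(x+y)+(1+2y)(x+y)^2\,,$$
in agreement with the polynomial listed in~\cite{klavzar-2019}.

\section{A characterization of daisy cubes among all graphs}
\label{sec:converse}

In this section $G$ is an arbitrary connected graph. A square of $G$ is {\em convex} if no two of its opposite vertices have a common neighbor outside it. It is {\em $u$-skew} if, for some $d$, one of its vertices is at distance $d$ from $u$ and the other three are at distance $d+1$.

\begin{definition}
The pair $(G,u)$ is {\em tame} if every square of $G$ is convex and no square is $u$-skew.
\end{definition}

A bipartite graph has no skew squares, and its squares are all convex exactly when it contains no $K_{2,3}$. So $(G,u)$ is tame whenever $G$ is bipartite and $K_{2,3}$-free. This covers all connected subgraphs of hypercubes, isometric or not.

The proof of the next theorem builds an embedding level by level, in the spirit of Mulder's characterization of hypercubes among $(0,2)$-graphs~\cite{mulder-1979}.

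\begin{theorem}
\label{thm:converse}
For a connected graph $G$ and $u\in V(G)$ the following are equivalent.
\begin{itemize}
\item[(i)] $G$ is a daisy cube with center $u$.
\item[(ii)] $(G,u)$ is tame and $D_{G,u}(x,y)=C_G(x+y-1)$.
\item[(iii)] $(G,u)$ is tame, and $c_{1,r-1}=r\,c_{0,r}$ and $c_{2,r-2}=\binom r2c_{0,r}$ for every $r\ge 2$.
\end{itemize}
\end{theorem}

\proof
Daisy cubes are bipartite and $K_{2,3}$-free, so (i) implies (ii) by~\eqref{eq:main}. If (ii) holds, then $D_{G,u}$ is a polynomial in $x+y$. Hence $c_{k,r-k}=\binom rkc_{0,r}$ for $0\le k\le r$, which gives (iii).

Assume (iii). Let $L_j$ be the set of vertices at distance $j$ from $u$. For $r\ge 1$ let $G^{(r)}$ be the graph on $L_0\cup\cdots\cup L_r$ formed by the edges of $G$ with at least one end in $L_0\cup\cdots\cup L_{r-1}$. We prove by induction on $r$ that the vertices of $G^{(r)}$ can be labeled with distinct subsets of $L_1$ so that
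\begin{itemize}
\item vertices in $L_j$ receive $j$-element sets,
\item every subset of a label is a label, and
\item two vertices are adjacent in $G^{(r)}$ if and only if their labels differ in exactly one element.
\end{itemize}
Since $G^{(r)}=G$ for large $r$, this will prove (i). For $r=1$ label $u$ with $\emptyset$ and each $i\in L_1$ with $\{i\}$. Now let $r\ge 2$, and identify the vertices of $G^{(r-1)}$ with their labels. We write $A+i$ for $A\cup\{i\}$ and $A-i$ for $A\setminus\{i\}$.

For $v\in L_r$ let $N_v$ be the set of neighbors of $v$ in $L_{r-1}$, a nonempty family of $(r-1)$-sets. If $h$ is the number of edges with both ends in $L_{r-1}$, then
\begin{equation}
\label{eq:edges}
c_{1,r-1}=h+\sum_{v\in L_r}|N_v|\,.
\end{equation}

Consider a square at distance $r-2$ from $u$ and a vertex $A\in L_{r-2}$ on it. All edges incident with $L_{r-2}$ belong to $G^{(r-1)}$, so the neighbors of $A$ on the square have the form $A+i$ and $A+j$. The fourth vertex is not in $L_{r-2}$, where $A$ is the only common neighbor of $A+i$ and $A+j$. It is not in $L_{r-1}$, because the square is not $u$-skew. It therefore lies in $L_r$.

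For $v\in L_r$ and $A\in L_{r-2}$ let $s(v,A)$ be the number of squares through $v$ and $A$. Let $m(v,A)$ be the number of their common neighbors, that is, of members of $N_v$ containing $A$. If $s(v,A)>0$, then convexity gives $m(v,A)=2$ and $s(v,A)=1$. Thus $2s(v,A)\le m(v,A)$, and equality implies $m(v,A)\in\{0,2\}$. Every member of $N_v$ contains $r-1$ sets from $L_{r-2}$. By~\eqref{eq:edges},
$$2c_{2,r-2}=\sum_{v,A}2s(v,A)\le\sum_{v,A}m(v,A)=(r-1)\sum_{v\in L_r}|N_v|=(r-1)(c_{1,r-1}-h)\,.$$
On the other hand, (iii) gives $2c_{2,r-2}=(r-1)c_{1,r-1}$. Consequently
\begin{equation}
\label{eq:closed}
h=0\qquad\mbox{and}\qquad m(v,A)\in\{0,2\}\ \mbox{ for all } v\in L_r,\ A\in L_{r-2}\,.
\end{equation}

Fix $v\in L_r$ and $M\in N_v$. By~\eqref{eq:closed}, for each $i\in M$ the set $M-i$ lies in a second member $M_i=M-i+a_i$ of $N_v$, where $a_i\notin M$. The $r-1$ sets $M_i$ are distinct, so $|N_v|\ge r$. This is true for each $v$, while $\sum_v|N_v|=r|L_r|$ by~\eqref{eq:edges}, \eqref{eq:closed}, and (iii). Hence $N_v$ consists precisely of $M$ and the sets $M_i$.

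Let $i$ and $j$ be distinct elements of $M$. By~\eqref{eq:closed}, the set $M_i-j=M-i-j+a_i$ lies in a member of $N_v$ other than $M_i$. This member is not $M$, since $a_i\notin M$. It is not $M_k$ with $k\notin\{i,j\}$, since $k\notin M_k$. So it is $M_j$, and $a_j=a_i$. All the $a_i$ are thus equal to a single element $a$, and $N_v$ is the family of all $(r-1)$-subsets of the $r$-set $U_v=M+a$. We label $v$ with $U_v$.

Suppose that $U_v=U_{v'}=U$ with $v\ne v'$, and take distinct $i,j\in U$. As $h=0$, the vertices $v$, $U-i$, $U-i-j$, $U-j$ induce a square. Its opposite vertices $U-i$ and $U-j$ have the further common neighbor $v'$, contrary to convexity. The labels are therefore distinct. The edges of $G^{(r)}$ that are not in $G^{(r-1)}$ join each $v\in L_r$ to all the $(r-1)$-subsets of $U_v$, so the three required properties hold for $G^{(r)}$.
\qed

Both parts of tameness are needed. Moreover, the univariate identity, which suffices for partial cubes by~\cite{zheng-2026a}, cannot take the place of~\eqref{eq:main}.

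\begin{proposition}
\label{prp:sharp}
There are connected graphs $Y_1$, $Y_2$, $Y_3$, none of them a partial cube, each with a vertex $u$, such that
\begin{itemize}
\item[(a)] $Y_1$ is bipartite, hence has no skew square, and satisfies~\eqref{eq:main};
\item[(b)] all squares of $Y_2$ are convex, and $Y_2$ satisfies~\eqref{eq:main};
\item[(c)] $Y_3$ is bipartite and $K_{2,3}$-free, and $C_{Y_3}(x)=W_{Y_3,u}(x+1)$.
\end{itemize}
\end{proposition}

\proof
For a graph $\Gamma$ let $P(\Gamma)$ be the daisy cube whose vertices are $u=\emptyset$, the vertices $i$ of $\Gamma$, and the edges $ij$ of $\Gamma$. Its squares all contain $u$ and correspond to the edges of $\Gamma$. Since $C_G(x)=D_{G,u}(x,1)$, identity~\eqref{eq:main} holds as soon as $D_{G,u}$ is a polynomial in $x+y$.

(a) Let $\Gamma$ be the disjoint union of the complete graphs on $\{1,2,3,4\}$ and $\{5,6\}$. Obtain $Y_1$ from $P(\Gamma)$ by adding a vertex $v$ adjacent to the six pairs in $\{1,2,3,4\}$ and, for $j=2,3,4$, a vertex $z_j$ adjacent to $1j$ and $56$. There are $6$, $14$, and $12$ edges at distance $0$, $1$, and $2$ from $u$. No $z_j$ lies on a square. There are $7$ squares through $u$, and the only other squares are the $12$ of the form $i,ij,v,ik$. A $3$-cube has six squares, three through each vertex, so it contains both $u$ and $v$, necessarily as antipodes. The $3$-cubes thus correspond to the four triangles of $\Gamma$, and they are too few for a $4$-cube to exist. Hence
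$$D_{Y_1,u}(x,y)=1+6(x+y)+7(x+y)^2+4(x+y)^3\,.$$
The vertices $1$ and $v$ have three common neighbors, so $Y_1$ is not a partial cube.

(b) Let $\Gamma$ be the complete graph on $\mathbb{Z}_5$, and call the five pairs $\{i,i+1\}$ short. In $P(\Gamma)$ join two disjoint pairs whenever at least one of them is short. The ten new edges form a $5$-cycle on the short pairs and a perfect matching between the short pairs and the other pairs. Attach a pendant vertex to each short pair to obtain $Y_2$, which is not bipartite.

Had we joined all disjoint pairs, we would have obtained the Clebsch graph, which is triangle-free and in which nonadjacent vertices have exactly two common neighbors. So all squares of $Y_2$ are convex. Write $\mathbb{Z}_5=\{i,j,k,l,m\}$. The only possible common neighbor of $ij$ and $ik$ besides $i$ is $lm$, and it is one exactly when $lm$ is short. No square consists of pairs only. Hence there are $10$ squares through $u$, $15$ squares at distance $1$, and no others.

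A $3$-cube through $u$ is determined by the neighbors $i,j,k$ of $u$ in it, and exists exactly when $lm$ is short. This gives five $3$-cubes. A $3$-cube avoiding $u$ would contain a vertex $i$ with three neighbors $ij$, $ik$, $il$. Then $lm$, $km$, and $jm$ would all be short, but $m$ lies in only two short pairs. Again there is no $4$-cube. There are $5$, $20$, and $15$ edges at distance $0$, $1$, and $2$, so
$$D_{Y_2,u}(x,y)=1+5(x+y)+10(x+y)^2+5(x+y)^3\,.$$

(c) Let $\Gamma$ be the disjoint union of a triangle and a $4$-cycle. Obtain $Y_3$ from $P(\Gamma)$ by adding a vertex $v$ adjacent to all seven pairs, and by attaching one pendant vertex to each of four neighbors of $u$. This graph is bipartite, and it is $K_{2,3}$-free because $\Gamma$ is $2$-regular. Counting as in (a) we find seven squares through $u$, seven through $v$, and one $3$-cube. Thus
$$C_{Y_3}(x)=20+32x+14x^2+x^3\quad\mbox{and}\quad W_{Y_3,u}(y)=1+7y+11y^2+y^3\,,$$
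which gives the identity. In a partial cube at most three neighbors of $v$ could be closer to $u$ than $v$ is, as $d(u,v)=3$. Here there are seven.
\qed

\section{A tree-like equality for lopsided graphs}
\label{sec:tree-like}

At $x=-1$ the equality~\eqref{eq:tree} says that $\chi(G)=1$. This alone does not make a partial cube lopsided. An example from~\cite{zheng-2026b} is obtained by deleting two antipodal vertices from $Q_4$ and attaching a $6$-cycle at one vertex; its cube polynomial is $19+30x+12x^2$. Accordingly, Theorem~\ref{thm:known}(b) and the characterizations in~\cite{zheng-2026b} impose conditions on a whole family of subgraphs or minors. We show that the distance cube polynomials of $G$ itself often suffice.

A subgraph $K$ of $G$ is {\em gated} if each $z\in V(G)$ has a {\em gate} $g\in V(K)$, that is, a vertex with $d(z,v)=d(z,g)+d(g,v)$ for all $v\in V(K)$. Complexes of oriented matroids (COMs) were introduced in~\cite{bandelt-2018} as a common generalization of lopsided sets and oriented matroids. Their tope graphs include the region graphs of all real hyperplane arrangements. All we need is the theorem of Knauer and Marc~\cite{knauer-2020} that the {\em tope graphs of COMs} are exactly the partial cubes in which every antipodal subgraph is gated.

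\begin{theorem}
\label{thm:tree}
Every lopsided graph satisfies~\eqref{eq:tree}. Conversely, let $G$ be a partial cube that satisfies~\eqref{eq:tree}. If $G$ is $Q_3$-free or is the tope graph of a COM, then $G$ is lopsided.
\end{theorem}

For median graphs the first assertion can also be extracted from the work of Okun and Scott~\cite{okun-2018} on growth series. Before turning to the proof we record that, in bipartite graphs, \eqref{eq:tree} supplies the tameness required in Theorem~\ref{thm:converse}. The two theorems of~\cite{klavzar-2019} therefore have a joint converse.

\begin{corollary}
\label{cor:bipartite}
A connected bipartite graph $G$ is a daisy cube with center $u$ if and only if it satisfies both~\eqref{eq:main} and~\eqref{eq:tree}. Neither identity suffices by itself.
\end{corollary}

\proof
Daisy cubes satisfy both identities~\cite{klavzar-2019}. Conversely, let $v\in V(G)$, and for a vertex $z$ at distance $2$ from $v$ let $m_z\ge 1$ be the number of common neighbors of $v$ and $z$. Since $G$ is bipartite, the coefficient of $x^2$ in $D_{G,v}(x,-x)$ is
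$$\sum_z\left(1-m_z+\binom{m_z}{2}\right)=\sum_z\binom{m_z-1}{2}\,.$$
So~\eqref{eq:tree} forces $m_z\le 2$ for all $v$ and $z$. Then $G$ is $K_{2,3}$-free and Theorem~\ref{thm:converse} applies. For the last assertion take the graph $Y_1$ of Proposition~\ref{prp:sharp}, which satisfies~\eqref{eq:main}, and the path on four vertices, which satisfies~\eqref{eq:tree}.
\qed

Theorem~\ref{thm:tree} rests on three lemmas that hold for all partial cubes. The first two come from the behavior of~\eqref{eq:tree} at $x=1$ and near $x=-1$.

\begin{lemma}
\label{lem:unique}
If a partial cube $G$ satisfies~\eqref{eq:tree}, then each maximal member $S$ of $\cS(G)$ is the direction set of exactly one cube of $G$.
\end{lemma}

\proof
Let $\mathcal{H}$ be the set of cubes of $G$ with direction set $S$. For $H\in\mathcal{H}$ let $\varepsilon(H)$ be $1$ or $-1$ according as the vertices of $H$ have an even or an odd number of $1$s outside $S$. Fix $K\in\mathcal{H}$ and average the equality
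$$1=D_{G,v}(1,-1)=\sum_{H}(-1)^{d(v,H)}\,,$$
in which $H$ runs over all cubes of $G$, over $v\in V(K)$. If some $i\in S$ is not a direction of $H$, then changing the $i$th coordinate of $v$ changes the parity of $d(v,H)$, and $H$ contributes $0$. Otherwise $H\in\mathcal{H}$ by the maximality of $S$, and $H$ contributes $\varepsilon(K)\varepsilon(H)$. Thus $\sum_{H\in\mathcal{H}}\varepsilon(H)=\varepsilon(K)$ for every $K\in\mathcal{H}$. All the signs are therefore equal, and then $|\mathcal{H}|=1$.
\qed

\begin{lemma}
\label{lem:euler}
Let $G\subseteq Q_n$, $n\ge 1$, be a partial cube with an edge in each of the $n$ directions. If $G$ satisfies~\eqref{eq:tree}, then
$$\sum_{k\ge 0}(-1)^kc_k=1\qquad\mbox{and}\qquad\sum_{k\ge 1}(-1)^{k-1}kc_k=n\,.$$
\end{lemma}

\proof
Lemma~\ref{lem:average} with $z=-1$ shows that, for every $v\in V(G)$,
$$\sum_{T\subseteq[n]}y^{|T|}(1-y)^{n-|T|}\bigl(\chi(G\cap F(v,T))-1\bigr)=0\,.$$
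The polynomials $y^j(1-y)^{n-j}$ are linearly independent, so the terms with $|T|=j$ sum to zero for each $j$. The case $j=n$ is the first assertion.

Let $G_{i,a}$ be the subgraph induced by the vertices of $G$ whose $i$th coordinate is $a$. The case $j=n-1$ gives $\sum_i\chi(G_{i,v_i})=n$. Comparing this equality at the two ends of an edge in direction $i$ we obtain $\chi(G_{i,0})=\chi(G_{i,1})$. A $k$-cube lies in exactly $n-k$ of the $2n$ graphs $G_{i,a}$. Hence
$$2n=\sum_{i,a}\chi(G_{i,a})=\sum_k(-1)^k(n-k)c_k=n+\sum_k(-1)^{k-1}kc_k\,,$$
which is the second assertion.
\qed

The third lemma uses the matrix $(q^{d(u,v)})$ that underlies Leinster's magnitude of a graph~\cite{leinster-2019}; see~\cite{koizumi-2026} for the magnitude of tope graphs. In that language, the polynomials $h_v$ below are the numerators of a weighting.

\begin{lemma}
\label{lem:antipodal}
Let $K=G\cap F$ be a gated antipodal subgraph of a partial cube $G$. If $D_{G,u}(x,-x)=1$ for every $u\in V(K)$, then $K=F$.
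\end{lemma}

\proof
Let $r=\dim F$, let $v\mapsto\bar v$ be the antipodal map of $F$, and let $\pi$ be the coordinate projection of $Q_n$ onto $F$. The gate $g$ of a vertex $z\in V(G)$ lies on a shortest path from $z$ to $\bar g\in V(K)$. It thus agrees with $z$ in all directions of $F$, that is, $g=\pi(z)$. So for every cube $H$ of $G$ the face $\pi(H)$ is contained in $K$. For $u\in V(K)$ we have $d(u,H)=d(u,\pi(H))+e_H$, where $e_H$ is the distance in $Q_n$ between $F$ and $H$.

Suppose that $K\ne F$. Then $\dim\pi(H)\le r-1$ for all $H$, so for each $v\in V(K)$,
$$h_v(q)=\sum_{H:\ v\in V(\pi(H))}(-q)^{\dim H}\,q^{e_H}\,(1+q)^{r-1-\dim\pi(H)}$$
is a polynomial. Every face $J$ satisfies $\sum_{v\in V(J)}q^{d(u,v)}=q^{d(u,J)}(1+q)^{\dim J}$. Applying this to the faces $\pi(H)$ we get, for all $u\in V(K)$,
\begin{equation}
\label{eq:weights}
\sum_{v\in V(K)}q^{d(u,v)}h_v(q)=(1+q)^{r-1}D_{G,u}(-q,q)=(1+q)^{r-1}\,.
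\end{equation}
Replace $u$ by $\bar u$ and $q$ by $1/q$, and multiply by $q^r$. Since $d(\bar u,v)=r-d(u,v)$, the result is
\begin{equation}
\label{eq:weights2}
\sum_{v\in V(K)}q^{d(u,v)}h_v(1/q)=q(1+q)^{r-1}\,.
\end{equation}
The matrix $(q^{d(u,v)})_{u,v\in V(K)}$ is the identity matrix at $q=0$, so it is invertible over $\mathbb{Q}(q)$. Hence~\eqref{eq:weights} and~\eqref{eq:weights2} imply $h_v(1/q)=q\,h_v(q)$ for every $v$. The left-hand side has no positive powers of $q$ and the right-hand side has only positive powers. So all the $h_v$ vanish, which contradicts~\eqref{eq:weights}.
\qed

\noindent{\bf Proof (of Theorem~\ref{thm:tree}).}
If $G$ is lopsided, put $y=-x$ in Theorem~\ref{thm:formula}. Only the term $S=\emptyset$ survives, and it equals $1$ by~\eqref{eq:R}.

Let now $G$ be a partial cube that satisfies~\eqref{eq:tree}. If $G$ is the tope graph of a COM, then every antipodal subgraph $G\cap F$ is gated, and so equals $F$ by Lemma~\ref{lem:antipodal}. By Theorem~\ref{thm:known}(c), $G$ is lopsided.

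Finally let $G$ be $Q_3$-free. We may assume that $G\ne K_1$ and, after deleting constant coordinates, that $G\subseteq Q_n$ has an edge in each direction. The $2$-element members of $\cS(G)$ are maximal, so $|\cS(G)|=1+n+c_2$ by Lemma~\ref{lem:unique}. Lemma~\ref{lem:euler} gives $c_0-c_1+c_2=1$ and $c_1-2c_2=n$. Therefore $|V(G)|=c_0=1+n+c_2=|\cS(G)|$, and $G$ is lopsided.
\qed

We do not know whether every partial cube that satisfies~\eqref{eq:tree} is lopsided. By the above, a counterexample would contain $Q_3$, and each of its gated antipodal subgraphs would be a cube.

\end{document}
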